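# Irreducible linear groups containing a stingray element with a large fixed space

Claude

*Autonomous unpublished manuscript*

**Abstract.** An element of GL_d(q) is an *e-stingray element* if it acts irreducibly on a subspace of dimension e and trivially on a complement. Glasby, Niemeyer, Praeger and Zalesski classified the absolutely irreducible quasisimple groups containing such an element when e = d/2 and the order is prime. We treat all e with 3 ≤ e ≤ d/2, elements of arbitrary order, and all irreducible groups. Apart from imprimitive and extension field groups, only classical groups, alternating groups and the Weyl group of E₈ arise.

## 1. Introduction

Let V = F_q^d, where q is a power of the prime p. An element g ∈ GL(V) is an *e-stingray element* if V = U ⊕ F, where F is the fixed space of g, dim U = e, and g acts irreducibly on U. These elements are used in recognition algorithms for classical groups [GNP].

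### Previous results

- Guralnick, Penttila, Praeger and Saxl [GPPS] classified the groups whose order is divisible by a primitive prime divisor of q^e − 1, for e > d/2. DiMuro [DiM] studied the range d/3 < e ≤ d/2, without deciding which elements are stingray elements.
- Glasby, Niemeyer, Praeger and Zalesski [GNPZ, Theorem 1.2] found the absolutely irreducible quasisimple groups containing a (d/2)-stingray element of prime order. For d ≥ 6 these groups are as in (a)–(c) below.
- Guralnick and Saxl [GS, Theorem 7.1] cover e ≤ max(2, √d/2), apart from small d.
- Stingray elements are *almost cyclic*: at most one eigenvalue is repeated. Almost cyclic elements of **prime power order** were studied in [DZ], [DPZ2], and that programme was completed in [Z2]. Quasisimple groups of sporadic type are treated in [DPZ1], and the defining characteristic in [TZ], [Z1].

A stingray element need not have a stingray power of prime power order. An example is an element of order 21 with q = 2 and e = 6. So the results on primitive prime divisors and prime powers do not settle the general problem.

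### New results

**Theorem A.** *Let g ∈ GL_d(q) be an e-stingray element of any order, with 3 ≤ e ≤ d/2. Let L be an absolutely irreducible quasisimple subgroup of GL_d(q) normalised by g. Then one of the following holds.*

*(a) L is SL_d(q₀), SU_d(q₀^{1/2}), Sp_d(q₀) or Ω_d^ε(q₀) in its natural action, for a subfield F_{q₀} of F_q.*

*(b) L = A_m acts on its fully deleted permutation module, and g is a cycle of prime length e + 1.*

*(c) d = 8, e = 4, q is odd, L = W(E₈)′ ≅ 2.Ω₈⁺(2), and g has order 5.*

**Theorem B.** *Let G ≤ GL_d(q) be irreducible and contain an e-stingray element g with 3 ≤ e ≤ d/2. Then one of the following holds.*

*(i) G is imprimitive, with blocks of dimension a. Either g acts trivially on all blocks but one, or g permutes j > 1 blocks cyclically and acts trivially on the others. In the second case ja = e, or a = 1 and j = e + 1 = |g| is prime.*

*(ii) G ≤ ΓL_{d/b}(q^b) for some b > 1, and g is an (e/b)-stingray element of GL_{d/b}(q^b).*

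*(iii) G has a normal subgroup L such that L and g are as in Theorem A.*

Thus the stingray classification of [GNPZ] persists when we drop the hypotheses that e = d/2, that |g| is prime, and that g ∈ L.

All three cases of Theorem A occur. For (a), the group SL_d(q) contains e-stingray elements. For (b), take an r-cycle with q a primitive root modulo r. For (c), take a Coxeter element of type A₄ with q ≡ ±2 (mod 5).

Neither bound on e can be relaxed. For e = 2 there are further infinite families [GNPZ], and W(E₇)′ gives an example with (d,e) = (7,4).

The main new tool is Lemma 4, which uses the Glauberman correspondence to handle composite orders. The inequality in Lemma 3(i) is the method of [GS] and [DPZ2], and restricting to unipotent radicals is a standard Hall–Higman device. We use the classification of finite simple groups, published tables, and the theorem of [GNPZ]. No new machine computation is needed. Unreferenced facts about small simple groups are from the Atlas [At].

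## 2. Stingray elements

Throughout, g is an e-stingray element of order n with 3 ≤ e ≤ d/2, and f = d − e ≥ e. A tilde denotes extension of scalars to the algebraic closure. We write χ for the Brauer character of V, and φ, μ for the Euler and Möbius functions. Let λ(n) be the exponent of (ℤ/n)^×.

The eigenvalues of g on U are ζ, ζ^q, …, ζ^{q^{e−1}}, where ζ has order n. Thus p ∤ n, and e is the order of q modulo n. In particular e divides λ(n), and n ∤ 24.

**Lemma 1.** *Let 1 ≠ w ∈ ⟨g⟩, and let γ be a scalar.*

*(i) The fixed space of w is F, and all eigenvalues of w on U have order |w|. Some generator w′ of ⟨w⟩ has |χ(w′)| ≥ f + eμ(|w|)/φ(|w|). In particular, some generator g′ of ⟨g⟩ has |χ(g′)| ≥ f − 1.*

*(ii) If w is conjugate to γw and γ ≠ 1, then w² = 1 and d = 2e. If g is conjugate to γg^i with i prime to n, then γ = 1 and i is a power of q modulo n.*

*(iii) If n is prime, a group C_n × C_n contains at most two conjugates of ⟨g⟩.*

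*Proof.* (i) The first assertion is clear. For the second, average χ over the generators of ⟨w⟩.

(ii) In the first case γ is an eigenvalue of w of multiplicity f ≥ e. So f = e, and the spectrum {1,γ} is invariant under multiplication by γ. In the second case, use that 1 is the only repeated eigenvalue of g.

(iii) Let g₁ be a conjugate commuting with g. It preserves U and F, and acts trivially on one of them. If it is trivial on F, it acts on U inside the field F_q[g|_U], so ⟨g₁⟩ = ⟨g⟩. Otherwise every element of ⟨g,g₁⟩ outside ⟨g⟩ ∪ ⟨g₁⟩ has fixed space of codimension 2e. ∎

**Lemma 2.** *The element g preserves no decomposition Ṽ = V₁ ⊗ ⋯ ⊗ V_j with j ≥ 2 and all dim V_i ≥ 2, even if it is allowed to permute the factors.*

*Proof.* If g is intransitive on the factors, we may assume g = g₁ ⊗ g₂ (compare [Z1]). If g₁ has a repeated eigenvalue, then g₂ is scalar, and all eigenvalues of g are repeated. This is false, so both g_i have simple spectrum. Then d/2 ≤ f ≤ min dim V_i, which gives d = 4, a contradiction.

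If g is transitive, each generator g′ of ⟨g⟩ is monomial in a suitable basis of pure tensors and fixes dim V₁ basis lines. So |χ(g′)| ≤ d^{1/j} < f − 1, contrary to Lemma 1(i). ∎

## 3. Theorem A implies Theorem B

Suppose G is imprimitive. Then g acts nontrivially on the sum of just one orbit of blocks, of length j say. Its characteristic polynomial on that sum is a polynomial in X^j. If j > 1 and 1 is a root, then j = n is prime and a = 1. If 1 is not a root, the sum is U. This gives (i).

Suppose G normalises a field F_{q^b} ⊂ End V with b > 1. If g acted nontrivially on this field, it would be conjugate to γg for some γ ≠ 1. So g is F_{q^b}-linear, and (ii) holds.

Otherwise, by Clifford's theorem, every normal subgroup of G acts homogeneously with absolutely irreducible constituents. We may assume G contains the scalar group Z. Let H/Z be a minimal normal subgroup of G/Z. Then Z(H) = Z, and H is absolutely irreducible by Lemma 2. If H/Z is nonabelian, Lemma 2 shows that H has only one component, and Theorem A applies.

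It remains to exclude the case where H/Z is elementary abelian of order d², with d a power of a prime ℓ. Let c be the codimension of the fixed space of g on H/Z. Coset representatives of Z in H form a basis of End V on which g acts monomially. So Lemma 1(i) gives

⌈d/2⌉ − 1 ≤ d ℓ^{−c/2}.

By Lemma 1(ii), g induces on H/Z an automorphism of order n, or of order n/2 with ℓ = 2. In particular c ≥ 1.

If ℓ is odd, then d ≥ 7, so c = 1. Then n = ℓ ≥ 5, and the inequality fails. If ℓ = 2, then d ≥ 8, so c ≤ 2. The induced automorphism then has order at most 4, so n divides 24, a contradiction. ∎

## 4. Tools for Theorem A

Until Section 9 we replace g by a power of least order that is still an e-stingray element. Then n is *admissible*, by which we mean:

- n ∤ 24 and n ≢ 2 (mod 4);
- if λ(n) is a prime power, then so is n.

The admissible composite numbers below 25 are 9, 16 and 21. If n is even, then n ≥ 16 and e ≤ n/4.

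Let Z be the scalar group, put G = LZ⟨g⟩, and use bars for images modulo Z. Then S = L̄ is simple, S ≤ Ḡ ≤ Aut S, and ḡ has order n. Let α be the least number of conjugates of ḡ that generate Ḡ. It is at most the corresponding number for any nontrivial power of ḡ.

Let M be the stabiliser in G of both U and F, and let J ⊴ M be the kernel of its action on F. Then g ∈ J and J ∩ Z = 1.

**Lemma 3.**

*(i) d ≤ αe.*

*(ii) If ḡ ∈ S has prime order and α = 2, then L is one of the groups in Theorem A.*

*(iii) Let 1 ≠ w ∈ ⟨g⟩, with |w| > 2 or d > 2e. Then C_Ḡ(w̄) ≤ M̄.*

*(iv) If h ∈ G and J̄ ∩ J̄^h is noncyclic, then it is the image of J ∩ J^h, and S ≰ ⟨J̄, J̄^h⟩.*

*(v) If n ∈ {21,28}, the elements of order 7 in ⟨ḡ⟩ are not real in Ḡ.*

*(vi) If n = 9, then |C_S(ḡ³) : C_S(ḡ)|₃ ≤ 9.*

*(vii) Let n be a power of 2 and d > 2e. Then |C_S(ḡ^{n/2}) : C_S(ḡ)|₂ ≤ e, or J contains an involution w with dim[V,w] ≤ e/2.*

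*Proof.* (i) The sum of α suitable translates of U is L-invariant.

(ii) Here d = 2e, and g ∈ L because n ∤ q − 1. Apply [GNPZ, Theorem 1.2] over the smallest field of definition of L.

(iii) This follows from Lemma 1(ii).

(iv) Suppose w ∈ J and γw ∈ J^h for a scalar γ ≠ 1. Then Fh ≤ U, so Fh = U. Every element of J lying over J̄ ∩ J̄^h is then scalar on U, so the intersection is cyclic. This proves the first claim. It follows that U ∩ Uh ≠ 0. So U + Uh is a proper subspace invariant under ⟨J,J^h⟩.

(v) By minimality of n, the order of q modulo 7 is 3. So Z has no element of order 7, and the spectrum of g^{n/7} is not closed under inversion.

(vi), (vii) Let n be a power of the prime ℓ, and put x = g^{n/ℓ}. Let R be a Sylow ℓ-subgroup of the preimage of C_Ḡ(x̄) containing g. Then R ≤ M by (iii), and it suffices to bound |R : C_R(g)|.

If n = 9, then |GL_e(q)|₃ = 81, and the kernel of R on U centralises g. So the index is at most 81/9.

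Let ℓ = 2. If J ∩ R contains an involution w ≠ x, then dim[V,w] + dim[V,wx] = e. Otherwise J ∩ R is cyclic or generalised quaternion. Then ⟨g⟩ ⊴ R, and Lemma 1(ii) bounds the index by e. ∎

We recall the Glauberman correspondence [I, Theorems 13.1, 13.6, 13.14]. Let a cyclic group A act coprimely on K, and let ψ be an irreducible character of KA that is irreducible on K. Then ψ = θψ₀, where θ is a linear character of A and ψ₀ is the canonical extension of ψ|_K. For each B ≤ A there are ψ_B ∈ Irr C_K(B) and a sign ε_B such that

ψ₀(bc) = ε_B ψ_B(c)

for all generators b of B and all c ∈ C_K(B). Moreover ψ_B(1) does not increase as B grows.

**Lemma 4.** *Let K ≤ GL(V) have order prime to p.*

*(a) Let y ∈ ⟨g⟩ have prime order r ∤ |K| and normalise K. If K contains a nontrivial power u of g, then K preserves U.*

*(b) Let K be a t-group normalised by g, where t is a prime not dividing n. Let U_K be the K-submodule generated by U. If U_K ≠ U, then n is prime, e = n − 1 and dim U_K ≤ n + 1. Equality requires K to have an irreducible character of degree n + 1.*

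*Proof.* All groups considered have order prime to p, so we may use ordinary characters.

(a) Let W be an irreducible K⟨y⟩-summand of Ṽ. Regard the eigenspaces W_γ of y, for γ^r = 1, as ⟨u⟩-modules.

If W|_K is reducible, then W is induced from K and these modules are all isomorphic. Otherwise the formula above shows that all but one of their characters are equal, and the last differs from them by ±ψ_{⟨y⟩}. In either case, of any two of the W_γ, one embeds in the other.

But u is trivial on W₁ and has no nonzero fixed vector in W_γ for γ ≠ 1. So W lies in F̃ or in Ũ. Hence Ũ is K-invariant.

(b) If n is not a prime power, take y, u ∈ ⟨g⟩ of distinct prime orders and apply (a) to K⟨u⟩.

So let n be a power of a prime r, and suppose U_K ≠ U. There is an irreducible K⟨g⟩-summand W of Ṽ, with character ψ, on which g is nontrivial and has a fixed space of dimension f′ > 0.

*Suppose n > r.* No eigenvalue of g has order r, so W|_K is irreducible. Write ψ = θψ₀ as above. Then ψ₀ is rational on ⟨g⟩, so all Galois conjugates of θ(g)^{−1} are eigenvalues of g in ψ₀. Unless θ(g) = ±1, one of them differs from θ(g)^{−1} by a factor of order r, which is impossible.

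Thus ψ is rational on ⟨g⟩, and every primitive n-th root of unity occurs exactly once on W. Hence

ψ(g) = f′, ψ(g^{n/r}) = f′ − n/r, ψ(1) = f′ + (r−1)n/r.

The absolute values of these numbers form a nondecreasing sequence of powers of t. Since t ≠ r, we get f′ = 1. Then both n/r − 1 and r + (r−1)(n/r − 1) are powers of t. This forces n/r − 1 = 1, so n = 4, a contradiction.

*Suppose n = r*, so r ≥ 5. Then ψ|_{⟨g⟩} = c·reg + jθ, where reg is the regular character and θ is linear. Either j = 0, or W|_K is irreducible and |j| is a power of t.

Since g is not scalar on W and its nontrivial eigenvalues are simple, c = 1. So W carries at least r − 2 nontrivial eigenvalues. As e divides r − 1, we get e = r − 1, and W is its only Galois conjugate over F_q. Thus dim U_K = dim W = r + j. If j ≠ 0, then r + j and |j| are both powers of t, so |j| = 1. ∎

## 5. Alternating groups

Let S = A_m, and assume V is not the fully deleted permutation module. By [HM1] for d ≤ 250, and by [Jam, Theorem 7] and [W] for larger m, we have:

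(∗) d ≥ 16 for 10 ≤ m ≤ 12, unless (m,p,d) = (10,5,8); d ≥ 32 for 13 ≤ m ≤ 16; and d ≥ 3m for m ≥ 17. Also d ∉ {6,12} for m = 9.

If m = 6 then n = 5. So in all cases σ = ḡ lies in S_m.

The exponents i for which σ^i is A_m-conjugate to σ form a subgroup of index at most 2 in (ℤ/n)^×. This subgroup is cyclic by Lemma 1(ii). If the index is 1, then n is an odd prime power. If it is 2, all cycle lengths of σ are odd. In both cases n is odd and has at most two prime divisors.

We use the fact that, for odd j ≥ 5, the group A_m is generated by max(2, ⌈(m−1)/(j−1)⌉) cycles of length j [BS].

**Case 1: n is prime.** Suppose σ = σ₁σ₂, where σ₁ is one cycle of σ and σ₂ ≠ 1. The elements σ₁^iσ₂, for 0 < i < n, generate n − 1 conjugates of ⟨σ⟩ in a group C_n × C_n. This configuration lifts to G because n ∤ |Z|, contradicting Lemma 1(iii).

So σ is an n-cycle. If m < 2n, then α = 2 and Lemma 3(ii) applies. Otherwise d ≤ m + n − 3 ≤ 3m/2 − 3. This contradicts (∗), since p ≠ n.

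**Case 2: n is composite and σ has a cycle (1,…,n).** The element σ^{−1}σ^{(1,2,3)} is the 3-cycle (1,2,4). So two conjugates of σ generate a group containing Alt{1,…,n}.

Given a group containing Alt(Γ), adjoin a conjugate of σ whose n-cycle has two consecutive points in Γ and as many points as possible outside Γ. The new group contains the alternating group on the union of Γ and this cycle. Hence

α ≤ 2 + ⌈(m−n)/(n−2)⌉.

This gives d < 3m, and d ≤ 18 if n = 9 and m ≤ 16. By (∗), n = 9 and m ≤ 12.

We claim that α = 2. This has been shown for m = 9, and follows from [BS] for 9-cycles with m = 11, 12. Otherwise m = 10 or σ has cycle type (9,3).

In these two cases the group ⟨σ, σ^{(1,2,10)}⟩ is transitive. It is 2-transitive in the first case. In the second it contains a 5-cycle moving both 1 and 1σ. So it is primitive. A primitive group of degree 10 or 12 with an element of order 9 contains A_m, and the claim follows. Hence d = 2e ∈ {6,12}, contrary to (∗).

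**Case 3: σ has no n-cycle.** Then n has two prime divisors, and the two subgroups of prime order in ⟨σ⟩ have disjoint supports. Let Γ be one of these supports. By Lemma 3(iii), taking normal closures in the two centralisers gives

X = Alt(Γ) × Alt(Γ^c) ≤ J̄.

Both parts have size at least 3, and the larger has size at least 5. Let h be a 3-cycle with two points in the larger part and one in the smaller. Then X ∩ X^h is noncyclic and ⟨X,X^h⟩ = A_m. This contradicts Lemma 3(iv).

## 6. Sporadic groups

Let S be sporadic. Then ⟨ḡ⟩ ∩ S has order at least 5. By [DPZ1, Theorem 3.1], α = 2, except that α ≤ 3 for the Monster. The Monster is excluded because n ≤ 119 and d ≥ 196882. So d = 2e ≤ 2λ(n), and n is composite by Lemma 3(ii).

Compare this with the minimal degrees in [Jan]. Those exceeding 50 are at least 111, whereas λ(n) ≤ 54. For the other groups, the admissible composite element orders in Aut S have λ(n) ≤ 6, except for 33, 35 and 39 in Co₁. This leaves:

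- d = 12, with (S,n) = (M₂₄,21), (J₃,9), (Suz,9), (Suz,21) or (Suz,28);
- d = 24, with S = Co₁ and n ∈ {35,39}.

The groups M₂₄ and J₃ have no irreducible projective representation of degree 12 [HM1].

In Suz, elements of order 7 are real, contrary to Lemma 3(v). An element of order 9 and its cube have centralisers of orders 54 and 2⁴·3⁷, contrary to Lemma 3(vi).

In Co₁ there is one class of elements of order 35. As (ℤ/35)^× is noncyclic, this contradicts Lemma 1(ii). If n = 39 and e = 12, then q has order 12 modulo 13, contrary to minimality of n.

## 7. Defining characteristic

Let S be of Lie type in characteristic p, other than Sp₄(2)′, G₂(2)′, ²G₂(3)′ and ²F₄(2)′. Then L is an image of **G**^Φ, where **G** is a simply connected simple algebraic group and Φ is a Steinberg endomorphism.

Apply Steinberg's tensor product theorem, in its refined form for B₂, F₄ and G₂ in the special characteristics. The element g permutes the factors, so there is only one by Lemma 2. We may therefore take Ṽ to be a restricted **G**-module, and g induces an algebraic automorphism of **G** [KL, §5.4]. Hence g normalises the image **H** of **G**.

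**Inner automorphisms.** Suppose g is a scalar multiple of an element of **H**. By [Z1, Corollary 1.3], a regular semisimple almost cyclic element has all eigenvalue multiplicities less than d/2 when d > 4. By [TZ, Theorem 2], a noncentral nonregular one exists only if **H** is SL(Ṽ), Sp(Ṽ) or SO(Ṽ).

So (a) holds, unless **H** = SO₈ and Φ takes Ṽ to a Frobenius twist of a half-spin module. In that case ḡ has simple eigenvalues on this half-spin module, since it is Φ-fixed. But F̃ is nondegenerate of dimension at least 4. Its spin group centralises ḡ and has no one-dimensional composition factor on the half-spin module. This is a contradiction.

**Graph automorphisms.** Suppose g induces a graph automorphism τ of order c ∈ {2,3}, so the root system is simply laced. By [St, 7.5], g normalises a Borel subgroup and a maximal torus in it. Then g^c is scalar on each weight space.

Call a weight *moved* if τ does not fix it. On the sum of the weight spaces in a moved τ-orbit, the spectrum of g is a coset of the c-th roots of unity. Hence these weight spaces lie in Ũ and have dimension 1, and c² divides n. Every nonzero weight is Weyl conjugate to a moved weight, so it has multiplicity 1.

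If the zero weight occurs, then all roots are weights, and its multiplicity is at most the rank. Since f ≥ e, it follows that F̃ contains the weight space of some nonzero weight ν. This weight is τ-fixed.

The moved roots span the root space, so some moved root β has a = ⟨ν,β^∨⟩ ≠ 0. The weight ν − aβ is moved, so g^c acts on its weight space by a scalar η of order n/c. There are two cases.

- If the roots τ^iβ are pairwise orthogonal, then ν − aΣτ^iβ is a weight, and η^c is an eigenvalue of g^c.
- Otherwise c = 2 and β + τβ is a root. Then ν − 2a(β + τβ) is a weight, and η⁴ is an eigenvalue of g^c.

This eigenvalue has order less than n/c, so it is 1. Since n ∤ 24, we get n = 9, c = 3 and type D₄. But then the Weyl orbit of ν has at least 24 elements, of which at most 12 are τ-fixed. So e ≥ 12 > λ(9), a contradiction.

## 8. Cross characteristic

Let S be a group of Lie type over F_s, where s = t^b and t ≠ p is prime, and assume S is not alternating. We regard L₃(2), ²G₂(3)′, G₂(2)′ and PSp₄(3) as L₂(7), L₂(8), U₃(3) and U₄(2). The Tits group is treated in §8.4, for all p.

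Write I = **G**^Φ for the group of inner-diagonal automorphisms, where **G** is now adjoint of rank ρ. For classical S, let m be the dimension of the natural module. Let k be the order of ḡ modulo I, and put h = g^k.

### 8.1. Restrictions on g

**Proposition 5.**

*(a) The element h̄ is semisimple or unipotent.*

*(b) Suppose t ∤ n, and either n is composite or ḡ is a regular semisimple element of S. Then ḡ normalises no proper parabolic subgroup of S. In particular t ∤ |C_S(ḡ)|.*

*Proof.* Suppose an automorphism of order prime to t normalises a proper parabolic subgroup P⁺. Its unipotent radical Q⁺ acts regularly on the opposite parabolic subgroups. By coprime action the automorphism normalises one of them, P⁻, with radical Q⁻. Let K^± be the Sylow t-subgroup of the preimage of Q^± in L. Then L = ⟨K⁺,K⁻⟩.

(b) If n is composite, both K^± preserve U by Lemma 4(b), which is impossible.

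If ḡ is regular semisimple of prime order, then [Q^±,ḡ] = Q^±. Also [V,[K^±,g]] ≤ U_{K^±}, so V = U_{K⁺} + U_{K⁻}. Lemma 4(b) gives e = n − 1 and d ≤ e + 4, with d ≤ e + 2 if n = 5. In either case d < 2e, a contradiction. The last assertion follows from the Borel–Tits theorem.

(a) Suppose u, y ∈ ⟨h⟩ have prime orders t and r ≠ t. By Borel–Tits, ȳ normalises a pair P^± as above.

In the algebraic group, a parabolic subgroup containing ȳ meets its connected centraliser in a parabolic subgroup. So P⁺ contains a Sylow t-subgroup of C_S(ȳ). Hence ū^c ∈ P⁺ for some product c of t-elements of L that centralise ȳ.

These t-elements centralise y itself, since r ≠ t. Thus g^c has the same subspaces U and F as g, and y and u^c are powers of g^c. Apply Lemma 4(a) to K⁺⟨u^c⟩. It shows that K⁺ preserves U. Likewise K⁻ preserves U, a contradiction. ∎

We use the following bounds on α from [GS, §§3–5].

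- For L₂(s), α ≤ 4, and α = 2 if n is odd.
- For other classical groups, α ≤ m if n is odd. In general α ≤ m + 1, except that α ≤ 6 for m = 4.
- For exceptional groups, α ≤ ρ + 3, except that α ≤ 8 for F₄(s).

Also α ≤ 3 if a power of ḡ is a regular semisimple element of S [DZ, Lemma 2.8].

For k > 1 we need two bounds on n = k|h|.

**(O1)** Suppose ⟨ḡ⟩I is generated over I by a field or graph-field automorphism Φ₁ with Φ₁^k = Φ. By Lang's theorem, h̄ is **G**-conjugate to an element of **G**^{Φ₁}. If h̄ is semisimple, then |h| ≤ (s^{1/k} + 1)^ρ.

**(O2)** Suppose S = ³D₄(s), or S = PΩ₈⁺(s) with k odd, and that (O1) does not apply. If s ≥ 3, then e ≤ 2b(s² + s + 1).

To see this, note that 3 | k, that k | 3b, and that h̄ = τ³ for an algebraic automorphism τ of triality type. By [St, 7.2], τ normalises a Borel subgroup, and it fixes the image of h̄ in the toral quotient. So a semisimple h̄ is conjugate into the subgroup G₂. Semisimple classes of G₂ do not fuse in D₄, so h̄ is conjugate into G₂(s), and |h| ≤ s² + s + 1. Unipotent elements satisfy the same bound for s ≥ 3. Finally e ≤ 2n/3.

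### 8.2. The groups L₂(s), and Weil modules

Let S = L₂(s). The irreducible Brauer characters of SL₂(s) and GL₂(s) lift to ordinary characters, and d ≥ (s−1)/gcd(2,s−1).

If ḡ ∈ I is semisimple, then |χ| ≤ 2 on the generators of ⟨g⟩. So e = f = 3 by Lemma 1(i). But ḡ is real, so e is even by Lemma 1(ii), a contradiction. Unipotent ḡ is excluded by Lemma 3(ii).

If k > 1, then n ≤ k(s^{1/k} + 1). For even n we would have d ≤ 4e ≤ n with n ≥ 16, which is impossible. For odd n we have d = 2e < 2n. This forces s ∈ {8,27}, n = 9 and d ∈ {6,12}, and these degrees do not occur.

Call L₃(3), L₃(4), U₃(3), U₄(2) and U₄(3) the *small groups*.

**Lemma 6.** *If S is not small, then V is not a Weil module for L_m(s) or U_m(s) with m ≥ 3, or for PSp_{2ρ}(s) with s odd and ρ ≥ 2.*

*Proof.* Suppose it is. We use the standard descriptions of Weil modules and their characters in [GT], [HM2], [GMST].

First suppose k > 1 and |h| ∈ {1,2,3,5}. Admissibility gives k ∉ {2,4}, and k divides 2b, so b ≥ 3. Also e ≤ 4k ≤ 8b, and e ≤ 6 if s = 8. Then αe is less than the Weil degree, which is at least s^{m−1} − s^{m−2} in the first two families and (s^ρ − 1)/2 in the third.

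Hence h = g, or |h| = 4, or |h| ≥ 6. By Lemma 1(i), some generator h′ of ⟨h⟩ satisfies

|χ(h′)| ≥ min(d/2 − 1, 5d/12). (1)

The minimum is 5d/12 except for U₅(2). Let d_γ be the dimension of the γ-eigenspace of a lift of h̄′ on the natural module.

*Linear groups.* Put N = (s^m − 1)/(s − 1) ≥ 31. The module is obtained from a monomial module on the N projective points by removing at most two one-dimensional factors. The element h̄′ fixes at most N/4 + 1 points. (For s ≤ 3, use that |h| ≥ 4 forces all d_γ ≤ m − 2.) So

|χ(h′)| ≤ N/4 + 3 < 5(N−2)/12,

contrary to (1).

*Unitary groups.* The module lifts to characteristic 0, and d ≥ (s^m − s)/(s+1). The character formula gives

(s+1)|χ(h′)| ≤ Σ_{γ^{s+1}=1} s^{d_γ} ≤ s^{m−1} + 2s − 1.

This contradicts (1) for s ≥ 3. For s = 2, the condition |h| ≥ 4 gives all d_γ ≤ m − 2 and Σd_γ < m. The sum is then at most 2^{m−2} + 3, which contradicts (1) for m ≥ 5.

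*Symplectic groups.* Outer diagonal automorphisms do not preserve V, so h̄ ∈ S. The module lifts, d ≥ (s^ρ − 1)/2, and

2|χ(h′)| ≤ s^{d₁/2} + s^{d₋₁/2}.

If h̄′ is not a transvection, the right side is at most s^{ρ−1} + √s. For a transvection it is s^{ρ−1/2} + 1. These bounds contradict (1) unless s = 5 and ḡ is a transvection. But then g has two eigenvalues of multiplicity 5^{ρ−1}. ∎

### 8.3. Reduction to a finite list

**Classical groups.** We now have d ≥ D, with D as in the table. These bounds come from [GT], [HM2], [GMST] and [KL, Table 5.3.A]; see also [DPZ2, §2].

| S | D |
|---|---|
| L₃(s) | (s−1)(s²−1)/gcd(3,s−1) |
| L₄(s) | (s−1)(s³−1)/gcd(2,s−1) |
| L_m(s), m ≥ 5 | (s^{m−1}−1)((s^{m−2}−s)/(s−1) − 1) |
| U₃(s), s ≡ 2 mod 3 | (s²−1)(s+2)/6 |
| U₃(s), otherwise | (2s³−s²+2s−3)/3 |
| U₄(s) | (s²+1)(s²−s+1)/gcd(2,s−1) − 1 |
| U_m(s), m ≥ 5 | s^{m−2}(s−1)⌊(s^{m−2}−1)/(s+1)⌋ |
| PSp_{2ρ}(s) | (s^ρ−1)(s^ρ−s)/(2s+2) |
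| Ω_{2ρ+1}(s) | s^{ρ−1}(s^{ρ−1}−1) |
| PΩ^±_{2ρ}(s) | (s^{ρ−1}+1)(s^{ρ−2}−1) |

For the small groups we take D = 6 instead. For L₆(2), L₆(3), U₅(2), U₆(2), Ω₇(3), Ω₈⁺(2) and Ω₈⁻(2) we take D = 217, 6292, 43, 56, 27, 8 and 33 respectively [GT], [HM1].

By [GMPS, Theorem 2.16], n ≤ B, where:

- B = (s^m − 1)/(s − 1) for linear groups;
- B = s^{m−1} + s + 2 for unitary groups, except that B = 24 for U₅(2);
- B = s^{ρ+1}/(s − 1) for the other classical groups.

We apply the inequality D ≤ αλ(n) in six cases. They are exhaustive by Proposition 5(a).

**1. n is even.** Then 4D ≤ αB. This leaves the small groups, L₄(3), U₃(5), U₆(2), PSp₄(5), Sp₄(4), Sp_{2ρ}(2) with ρ ≤ 5, Ω₇(3), Ω₈^±(2), PΩ₈^±(3) and Ω₁₀^±(2).

For s = 2, Proposition 5(a) and admissibility make n a power of 2. Then n = 16 and S is U₆(2), Sp₁₀(2) or Ω₁₀^±(2), where 4α < D.

For PΩ₈^±(3) we need λ(n) ≥ 25 and n ≤ 121. So n = 116, but 29 ∤ |Aut S|.

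In the other groups, the element orders and Proposition 5(a) leave (U₄(3),28), (Ω₇(3),28) and (Sp₄(4),16).

In the remaining cases n is odd, so α ≤ m.

**2. k > 1.** Under (O1) we have k ≥ 3 and mn ≤ mk(s^{1/k} + 1)^ρ < D. Otherwise (O2) leaves only Ω₈⁺(2), with n ∈ {9,21}.

**3. ḡ ∈ I ∖ S.** Then S is linear or unitary, and n shares an odd prime with |I : S|. Also n divides the exponent of a maximal torus. This leaves (L₃(4),21) and (U₆(2),33). In the second case ḡ³ is regular semisimple in S, so d ≤ 30 < D.

**4. ḡ is unipotent.** Then n is a power of t less than tm. This leaves (U₄(3),9) and (Ω₇(3),9).

**5. ḡ ∈ S is semisimple and not regular.** By Proposition 5(b), n is prime. Nonregularity implies that n divides:

- s^i − 1 or s^i − (−1)^i, respectively, with i ≤ m − 2, for linear or unitary groups;
- s^i ± 1 with i ≤ ρ − 1, for PSp_{2ρ}(s) and Ω_{2ρ+1}(s);
- s^i ± 1 with i ≤ ρ − 2, for PΩ^±_{2ρ}(s).

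This leaves (Sp₆(2),5), (Sp₈(2),7), (Sp₁₀(2),17), (Ω₇(3),5) and (Ω₈⁺(2),5).

**6. ḡ ∈ S is regular semisimple.** Then α ≤ 3, and ḡ lies in no proper parabolic subgroup.

If S is linear or unitary and ḡ is irreducible on the natural module, then n divides (s^m ∓ 1)/((s ∓ 1)gcd(m, s ∓ 1)). This covers the linear groups.

Otherwise n divides lcm(s^{a_i} + 1). Here (a_i) is a partition of m into odd parts in the unitary case, and a partition of ρ in the other cases. In the latter cases λ(n) ≤ s^ρ.

The inequality D ≤ 3λ(n) leaves (L₃(3),13), (L₃(4),7), (L₅(2),31), (U₃(3),7) and (U₄(3),7). It also leaves n = 17 for Sp₄(4), Sp₈(2) and Ω₈⁻(2), and n = 9 for U₄(2), Sp₆(2) and Ω₈⁺(2).

**Exceptional groups.** We use the degree bounds of [KL, Table 5.3.A] and [HM1], with Proposition 5.

*Types E₈, E₇, E₆, ²E₆ and F₄.* Here n ≤ 2b(s+1)^ρ. Except for F₄(2), we have d ≥ s^j(s²−1) with j = 27, 15, 9, 9 and 6 respectively. This leaves E₆(2), ²E₆(2) and F₄(2).

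In the first two, n divides 32 or a product of distinct cyclotomic polynomials of total degree at most 6, evaluated at 2. So λ(n) ≤ 126, and 9·126 < 1536 ≤ d.

For F₄(2) we have d ≥ 52, so λ(n) ≥ 7 and n ∈ {13,17,32}. Elements of order 13 or 17 are regular and give d ≤ 48. So n = 32.

*Ree groups.* Here n ≤ b(√s + 1)^ρ. So αn is less than the degree bounds s(s−1) for ²G₂(s) and s⁴(s−1)√(s/2) for ²F₄(s).

*Suzuki groups.* For s ≥ 32 we have d ≥ (s−1)√(s/2). If h̄ is unipotent, then n divides 4b. Otherwise h̄ is regular, so α ≤ 3, and n ≤ s + √(2s) + 1 by (O1). Both cases contradict d ≤ αe. For Sz(8), Proposition 5(b) leaves n ∈ {5,13}.

*G₂(s).* For s ≥ 5 we have d ≥ s(s²−1), and n ≤ s² + s + 1 by (O1). As α ≤ 5, only (s,n) = (5,31) survives. Then ḡ is regular and d ≤ 90, a contradiction. The admissible orders are 7, 9, 13 for G₂(3), and 5, 7, 13, 16, 21 for G₂(4).

*³D₄(s).* Here d ≥ s⁵ − s³ + s − 1 [MMT]. Let s ≥ 3. If ḡ ∈ S, Proposition 5 shows that n ≤ s² + s + 1, or that α ≤ 3 and n ≤ s⁴ − s² + 1. If ḡ ∉ S, use (O2) or (O1), noting that e ≤ n/4 when k = 2. In each case αe < d. For s = 2 we are left with n ∈ {7,9,13,21}.

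Finally, the Tits group has d ≥ 26 for all p, and n ∈ {5,13,16}.

### 8.4. The remaining pairs

**(1) Prime order with α = 2.** Suppose ⟨ḡ⟩ is a Sylow subgroup of S of prime order, and put w = |N_S(⟨ḡ⟩) : ⟨ḡ⟩|. Let X be a maximal subgroup of order divisible by n.

At most w conjugates of X contain ḡ. Each contains a proportion at most w/|S:X| of the conjugates of ⟨ḡ⟩. So α = 2 if w²Σ|S:X|^{−1} < 1, where the sum runs over the classes of such X. This holds in every row below, so Lemma 3(ii) excludes these pairs.

| S | n | w | indices of the classes X |
|---|---|---|---|
| L₃(3) | 13 | 3 | 144 |
| L₃(4) | 7 | 3 | 120 (three) |
| L₅(2) | 31 | 5 | 64512 |
| U₃(3) | 7 | 3 | 36 |
| U₄(3) | 7 | 3 | 162 (two), 540, 1296 (four) |
| Sp₄(4) | 17 | 4 | 120 (two) |
| Sp₈(2) | 17 | 8 | 120, 24192, 19353600 |
| Ω₈⁻(2) | 17 | 4 | 24192 |
| Sz(8) | 5 | 4 | 1456 |
| Sz(8) | 13 | 4 | 560 |
| G₂(3) | 7 | 6 | 351 (two), 2808, 3159, 3888 |
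| G₂(3) | 13 | 6 | 378 (two), 3888 |
| G₂(4) | 7 | 18 | 416, 2080, 20800, 230400 |
| G₂(4) | 13 | 6 | 2016, 230400 |
| ³D₄(2) | 13 | 4 | 4064256 |
| ²F₄(2)′ | 13 | 6 | 1600 (two), 2304 |

**(2) (G₂(4),5), (³D₄(2),7) and (²F₄(2)′,5).** A Sylow n-subgroup is C_n × C_n. Its normaliser has orbits of lengths 3+3, 4+4 and 6, respectively, on the subgroups of order n. This contradicts Lemma 1(iii).

**(3) (Sp₆(2),5), (Sp₈(2),7) and (Sp₁₀(2),17).** On the natural module, the fixed space of ḡ is a nondegenerate 2-space {0,v₁,v₂,v₃}. Let Q_i be the unipotent radical of the stabiliser of v_i, and let K_i be its preimage in L.

For i ≠ j there is a ḡ-invariant quadratic form, polarising to the symplectic form, that vanishes on v_i and v_j. The groups [Q_i,ḡ] and [Q_j,ḡ] are opposite unipotent radicals in its group Ω, and so generate that group. Two different such groups Ω generate S. Hence V = ΣU_{K_i}.

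The numbers 6 and 18 are not powers of 2, and K_i is abelian for Sp₈(2). So Lemma 4(b) gives e = n − 1 and d ≤ e + 3 < 2e, a contradiction.

**(4) (Ω₇(3),5) and (Ω₈⁺(2),5).** Here ḡ is a 5-cycle in a subgroup A₉ that lies in a unique maximal subgroup of S. Two 5-cycles generate A₉, so α ≤ 3 and d ≤ 12. By [HM1], L = W(E₈)′ and d = 8. This is the group in (c).

**(5) n ∈ {21,28}.** Elements of order 7 are real in Ω₇(3), Ω₈⁺(2), G₂(4) and ³D₄(2). These groups are excluded by Lemma 3(v).

For (L₃(4),21), the element ḡ acts without nontrivial fixed points on the subgroup 4² of the Schur multiplier. Since g centralises Z(L), the centre of L has odd order. So a unipotent radical 2⁴ lifts to L. Its 15 nontrivial characters are conjugate, which gives d ≥ 15. But α = 2 by the table applied to ḡ³, so d ≤ 12.

For (U₄(3),28), the element ḡ⁷ is a pseudoreflection of order 4. Its centraliser in S is the stabiliser X ≅ U₃(3) of a nonsingular point, and contains ḡ⁴. So X ≤ J̄ by Lemma 3(iii). The stabilisers of two orthogonal nonsingular points generate S and meet in a noncyclic group. This contradicts Lemma 3(iv).

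**(6) (Sp₄(4),16), (G₂(4),16), (²F₄(2)′,16) and (F₄(2),32).** Here d ≥ 18, 12, 26 and 52 respectively, so d > 2e. We have |C_S(ḡ)| ≤ 16, whereas every involution of S has centraliser of order divisible by 2⁸.

By Lemma 3(vii), G contains a nonscalar involution w with dim[V,w] ≤ 2, 2, 2 and 4 respectively. The bounds of [GS], applied to w̄, give d ≤ 12, 10, 14 and 32. Each is a contradiction.

**(7) n = 9.** For U₄(3) and G₂(3) we have |C_S(ḡ)| = 27 and |C_S(ḡ³)|₃ = 3⁶. For Ω₇(3) we have |C_S(ḡ)|₃ ≤ 3⁴ and |C_S(ḡ³)|₃ ≥ 3⁷. These contradict Lemma 3(vi).

All automorphisms of order 9 of ³D₄(2), and the outer ones of Ω₈⁺(2), centralise involutions of S. These contradict Proposition 5(b).

There remain the elements ḡ ∈ S for S = U₄(2), Sp₆(2) and Ω₈⁺(2). These are the simple quotients of W(E_j)′ for j = 6, 7, 8. Up to Aut S, we have ḡ ∈ X = W(E₆)′ ≅ PSp₄(3).

The centraliser C_X(ḡ³) = 3^{1+2}:SL₂(3) is generated by conjugates of ḡ within it. So it lies in J̄ by Lemma 3(iii). It contains a subgroup A ≅ 3³ with ḡ³ ∈ A, whose normaliser is the other maximal parabolic subgroup of X.

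If c ∈ G lies over N_X(A), then g³ ∈ J ∩ J^c by Lemma 3(iv), so c ∈ M. Hence X ≤ M̄, and then X ≤ J̄ by simplicity. This excludes j = 6.

For j = 7, 8, number the simple roots as in Bourbaki. The roots numbered 4,…,j span a parabolic subsystem of type A₄ in E₇, or of type A₅ in E₈. It is conjugate into the standard E₆, so it lies in another subsystem of type E₆. The corresponding two conjugates of X generate S, and both contain W(A₃)′. This contradicts Lemma 3(iv).

## 9. Completion of the proof

We have shown that L is one of the groups in Theorem A. Now return to the original element g.

In case (b), write g = γσ with γ a scalar and σ ∈ S_m. Let σ have c cycles, and put δ = m − d ∈ {1,2}. On V, the eigenvalue 1 of σ has multiplicity c − δ, and every other eigenvalue has multiplicity at most c.

If γ ≠ 1, then c − δ ≤ 1 and c ≥ f ≥ 3. This forces c = 3, m = 8 and p = 2, with all three cycle lengths divisible by |γ| ≥ 3. That is impossible, so γ = 1. The nontrivial eigenvalues of σ are simple and all have the same order. Hence σ is a single cycle of prime length e + 1.

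In case (c), g = γw with w ∈ W(E₈), and a power of g has order 5. In characteristic 0 the unique repeated eigenvalue of w is rational, so we may take γ = 1. Then w lies in the pointwise stabiliser of the fixed space of its power of order 5. This stabiliser is W(A₄) ≅ S₅, so |g| = 5.

This proves Theorem A, and hence Theorem B. ∎
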